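# On the degree of smooth threefolds in projective five-space which are not of general type

Claude

*Autonomous unpublished manuscript*

## Introduction

Ellingsrud and Peskine proved that smooth surfaces in $\mathbf P^4$ not of general type have bounded degree ([EP]). Much later work went into finding a usable bound: $105$ in [BF], $52$ in [DS], and $27$ on quartics with isolated singularities in the paper of Ellia and Franco ([EF]).

In codimension two the remaining case is that of threefolds in $\mathbf P^5$, since in higher dimension the canonical class is a multiple of the hyperplane class. Braun, Ottaviani, Schneider and Schreyer proved finiteness for these threefolds ([BOSS1]), and Ellia, Franco and Gruson gave a second, non effective, proof ([EFG]). To our knowledge no numerical bound has been published. Decker and Popescu, who constructed examples up to degree $18$, report that a much higher bound than for surfaces was expected ([DP]). We prove:

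**Theorem.** *Let $X\subset\mathbf P^5$ be a smooth complex threefold of degree $d$.*

*(i) If $X$ is not of general type (for instance if $X$ is uniruled), then $d\le72$.*

*(ii) If $p_g(X)=0$, then $d\le 90$.*

The proof is numerical. Its main ingredient is a lower bound for $K^3$ (Lemma 1): if the Hodge inequality $(KH^2)^2\ge d\cdot K^2H$ is nearly an equality, then $K^3$ is large. This comes from the index theorem on the surface of *ordered* pairs of points identified by a projection to $\mathbf P^4$. The positivity of the double point divisor is due to Mumford (see [I]), and the index theorem on other divisors is a familiar tool in such problems (see [AT]). Using the involution on ordered pairs improves the resulting estimate by a factor of about two.

Under either assumption of the theorem $K^3$ is small (Lemmas 2 and 3), so the Hodge inequality is far from an equality. On the other hand, the inequalities of [BOSS1] and [EFG], which come from the positivity of $N_X(-1)$, force it to be close to one (Lemmas 5 and 6). No assumption on the singularities of the hypersurfaces containing $X$ is needed, and we get smaller bounds when $X$ lies on one of degree at most seven (Theorem 12).

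We do not expect these bounds to be sharp. The analogous finiteness question for threefolds in $\mathbf P^6$ (see [AT]) is not settled here.

## Generalities

*Notation:* $X\subset\mathbf P^5$ is a smooth connected threefold over $\mathbf C$, of degree $d>12$, with hyperplane class $H$, canonical class $K$ and normal bundle $N$. We assume $X$ non degenerate, since otherwise $K=(d-5)H$ is very ample. A general curve section $C\subset\mathbf P^3$ has genus $\pi$. We set
$$x=\frac{KH^2}{d},\quad y=\frac{K^2H}{d},\quad w=\frac{K^3}{d},\quad v=x^2-y,\quad p=d-5-x .$$
Thus $2\pi-2=d(x+2)$. Since $C$ is not a plane curve, $p>0$. By adjunction and the self-intersection formula, $c_1(N)=K+6H$ and $c_2(N)=dH^2$.

We will use the following known results.

(a) *Index theorem.* Let $D_1,\dots,D_{n-2}$ be nef classes on an integral projective $n$-fold, and put $(P,Q)=PQD_1\cdots D_{n-2}$. If $(P,P)>0$, then $(P,Q)^2\ge(P,P)(Q,Q)$ for every divisor class $Q$. In particular $v\ge0$.

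(b) Since $d>12$, $K+H$ is nef and big ([BOSS2]; see [DP], 5.2–5.5). In particular $x\ge-1$.

(c) If $C$ lies on no surface of degree $<\sigma$ and $d>\sigma(\sigma-1)$, then ([GP])
$$x\le \frac d\sigma+\sigma-6-\frac{r(\sigma-1)(\sigma-r)}{\sigma d},\qquad d+r\equiv0 \pmod\sigma,\quad 0\le r<\sigma .$$

(d) If $C$ lies on a surface of degree $\sigma$ and $d>\sigma^2$, then $X$ lies on a hypersurface of degree $\sigma$ (Roth's lifting theorem; see [M] for sharper forms).

**Lemma 1.** *We have*
$$w\ \ge\ x^3-v\Big(\frac d2+2x-5+\frac vp\Big).$$

**Proof.** Let $\beta:B\to X\times X$ be the blow-up of the diagonal $\Delta$, with exceptional divisor $E$. For a divisor class $P$ on $X$, let $P_1,P_2$ be its two pull-backs.

Sending a pair of points to the line they span defines a morphism $B\to G(1,5)$. Let $\mathcal F$ be the globally generated rank two bundle on $B$ whose fibre is the space of linear forms on this line. Its determinant is $H_1+H_2-E$, and evaluation at the first point maps it onto $\mathcal O(H_1)$. So its Chern roots are $H_1$ and $H_2-E$. The tautological class $\xi$ of $\mathbf P(\mathcal F)$ is nef, and $\xi^5$ pushes forward to $\sum_{j=0}^4H_1^{4-j}(H_2-E)^j$ on $B$.

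The Segre class of the diagonal is $c(T_X)^{-1}$. Hence $\beta_*E=\beta_*E^2=0$, $\beta_*E^3=[\Delta]$ and $\beta_*E^4=-\Delta_*K$. The image of $\xi^5$ in $X\times X$ is therefore the double point class
$$\Gamma=\sum_{j=0}^4H_1^{4-j}H_2^j-\Delta_*(K+5H).$$
By (a), applied on the sevenfold $\mathbf P(\mathcal F)$, the index theorem holds for the form
$$q(P,Q)=\tfrac12(P_1+P_2)(Q_1+Q_2)\,\Gamma=(PH^2)(QH^2)+PQ\big((d-10)H-2K\big).$$
We compute
$$q(H,H)=2dp,\qquad q(H,K)=2d(px+v),$$
$$q(K,K)=2d\Big((p+x)x^2-\big(\tfrac d2-5\big)v-w\Big).$$
Since $p>0$, we get $(px+v)^2\ge p\big((p+x)x^2-(\frac d2-5)v-w\big)$. Dividing by $p$ gives the result. ∎

**Remark 1.1.** *The proof does not use the codimension, so the inequality holds for any smooth threefold in $\mathbf P^n$ not contained in a $\mathbf P^4$. Equality holds for complete intersections and for the Segre threefold.*

**Lemma 2.** *If $X$ is not of general type, then:*

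*(i) $w\le 3x+2$.*

*(ii) If moreover $2v\le(x+1)^2$, then $w\le1$.*

**Proof.** Put $A=K+H$, which is nef and big by (b). Let $t_0$ be the supremum of the $t$ for which $A-tH$ is big. Since $K$ is not big, $t_0\le1$.

Let $0\le t<t_0$ and $\alpha=A-tH$. By [BFJ], Theorem A,
$$\frac{d}{dt}\operatorname{vol}(A-tH)=-3\langle\alpha^2\rangle\cdot H.$$
Here $\langle\alpha^2\rangle\cdot H$ is the supremum of $P^2H$ over the nef classes $P$ on smooth birational models over $X$ such that $\alpha-P$ is pseudo-effective (we omit pull-backs). For such a $P$, (a) gives $(P^2H)(A^2H)\le(PAH)^2\le(\alpha AH)^2$. The volume equals $A^3$ at $t=0$ and vanishes at $t_0$, so
$$A^3\le3\int_0^{t_0}\frac{(A^2H-t\,AH^2)^2}{A^2H}\,dt .$$

(i) On $[0,t_0]$ we have $0\le A^2H-tAH^2\le A^2H$. This gives Siu's inequality $A^3\le3A^2H$, that is $w\le3x+2$.

(ii) Extending the integral to $[0,1]$ gives $A^3\le3A^2H-3AH^2+(AH^2)^2/A^2H$. Since $K=A-H$, this reads
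$$w\le\frac{v}{(x+1)^2-v},$$
and the assertion follows. ∎

**Lemma 3.** *If $p_g=0$, then $w<(d-15)x-6y$.*

**Proof.** Barth's theorem gives $h^1(\mathcal O_X)=0$. Hence $-Kc_2(X)/24=\chi(\mathcal O_X)\ge1$. From the normal sequence, $c_2(X)=(15-d)H^2+6HK+K^2$. ∎

From now on we say that $X$ satisfies **(A)** if it is not of general type, and **(B)** if $p_g=0$. To treat both cases together we put
$$\begin{array}{lll}
\text{in case (A):}& f=x^3-1,& g=\frac d2+2x-4,\\[2pt]
\text{in case (B):}& f=x(x^2+6x-d+15),\quad& g=\frac d2+2x+2 .
\end{array}$$

**Corollary 4.** *Assume (A) or (B), and $v\le p$. In case (A) assume also $2v\le(x+1)^2$. Then $vg\ge f$.*

**Proof.** Since $0\le v\le p$, Lemma 1 gives $w\ge x^3-v(\frac d2+2x-4)$. Compare with Lemma 2(ii), or with Lemma 3 after writing $y=x^2-v$. ∎

The next inequality is one of the semipositivity conditions of [BOSS1].

**Lemma 5.** *We have $14y+w\ge(2d-66)x+8d-104$.*

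**Proof.** The bundle $N(-1)$ is globally generated, with Chern classes $C_1=K+4H$ and $C_2=(d-5)H^2-KH$. The tautological class $\zeta$ of $\mathbf P(N(-1))$ is nef, so $\zeta^4=C_1^3-2C_1C_2\ge0$. Expanding gives the inequality. ∎

## Threefolds on hypersurfaces of degree $s$

*Notation:* Let $s\ge2$ be the least degree of a hypersurface containing $X$. We set
$$b=\frac ds+s-6,\qquad u=b-x,\qquad c_s=\frac{(s-1)^3}{s}.$$

Part (ii) of the following lemma is the inequality $u_3\ge0$ of [EFG], §1. We repeat its short proof.

**Lemma 6.** *With notations as above:*

*(i) $u\ge0$.*

*(ii) $v+u(x+s+3)\le c_s$.*

*(iii) $v\le u\big(d-s+\frac{su}{s-1}\big)$.*

**Proof.** Let $\Sigma\supset X$ be a hypersurface of degree $s$. By minimality of $s$ it is integral, and the partial derivatives of its equation do not all vanish on $X$.

(i) Blow up $\mathbf P^5$ along $X$, with exceptional divisor $e$. The strict transform $Y$ of $\Sigma$ has class $sH-e$. On the blow-up,
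$$H^4e=0,\quad H^3e^2=-d,\quad H^2e^3=-c_1(N)H^2,\quad He^4=-(c_1(N)^2-c_2(N))H .$$
Put $m=x+6-s=\frac ds-u$. On $Y$ we find
$$H^4=s,\qquad H^3e=d,\qquad H^2e^2=dm,\qquad He^3=d(m^2-v-su).$$
Now (a) on $Y$, with $D_1=D_2=H$, $P=H$ and $Q=e$, gives $d^2\ge sdm$. This says $u\ge0$.

(ii) The equation of $\Sigma$ gives a nonzero section of $N^*(s)\simeq N(-1)\otimes\mathcal O((s-1)H-C_1)$. Hence $\zeta+(s-1)H-C_1$ is effective on $\mathbf P(N(-1))$. Intersecting with $\zeta^3$ we get $(s-1)H(C_1^2-C_2)\ge C_1C_2$, that is
$$sy+9sx+21s-1\ge d(x+s+3).$$
Substituting $y=x^2-v$ and $d=s(x+u+6-s)$ gives (ii).

(iii) Being smooth, $X$ is cut out scheme-theoretically by cones of degree $d$ ([Mu]), so $dH-e$ is nef. Apply (a) on $Y$ with $D_1=H$, $D_2=dH-e$, $P=H$ and $Q=e$:
$$(d-m)^2\ge(s-1)\big(m(d-m)+v+su\big).$$
Since $d-sm=su$, this says $(d-m)su\ge(s-1)(v+su)$. We conclude using $d-m=\frac{s-1}sd+u$. ∎

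## The case $s\le7$

**Lemma 7.** *If $s\le3$ and $X$ satisfies (A) or (B), then $d\le23$.*

**Proof.** Suppose $d\ge24$. Lemma 6(ii) and $x\ge-1$ give $v\le\frac83$ and $u\le\frac8{15}$. Since $b\ge\frac d3-3$, we get $x>4$ and $d<3x+11$. Also $p\ge d-5-b\ge\frac d2-1$, so Corollary 4 applies.

In both cases $f\ge x^3-1$ and $g\le\frac12(7x+15)$. Hence $x^3-1\le\frac43(7x+15)$, which is false for $x>4$. ∎

**Proposition 8.** *Assume $4\le s\le7$.*

*(i) If $X$ satisfies (A), then $d\le26,\ 37,\ 52,\ 70$ for $s=4,5,6,7$ respectively.*

*(ii) If $X$ satisfies (B), then $d\le23,\ 35,\ 51,\ 72$ for $s=4,5,6,7$ respectively.*

**Proof.** Take $d_s$ and $\varepsilon$ from the table below, and suppose $d=d_s+sz$ with $z\ge0$. Put
$$x_*=b-\varepsilon,\qquad\rho=d-s+\frac{s\varepsilon}{s-1}.$$
We regard $f$ and $g$ as functions of the variable $x$. Then $F=f(x_*)-\varepsilon\rho\,g(x_*)$ is a monic cubic polynomial in $z$, and $G=\varepsilon(\rho+x_*+s+3)$ increases with $z$. The table gives $F$ with its coefficients rounded down, and the value of $G$ at $z=0$, also rounded down.

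| case | $s$ | $d_s$ | $\varepsilon$ | $F\ge$ | $G\ge$ | $c_s$ |
|---|---|---|---|---|---|---|
| (A) | 4 | 27 | 0.2 | $z^3+10z^2+28z+6$ | 6.96 | $27/4$ |
| (A) | 5 | 38 | 0.27 | $z^3+12z^2+42z+3$ | 12.87 | $64/5$ |
| (A) | 6 | 53 | 0.325 | $z^3+15z^2+63z+6$ | 21.09 | $125/6$ |
| (A) | 7 | 71 | 0.364 | $z^3+18z^2+84z+7$ | 31.01 | $216/7$ |
| (B) | 4 | 24 | 0.22 | $z^3+9z^2+27z+9$ | 6.83 | $27/4$ |
| (B) | 5 | 36 | 0.285 | $z^3+12z^2+39z+8$ | 12.90 | $64/5$ |
| (B) | 6 | 52 | 0.33 | $z^3+15z^2+56z+3$ | 21.03 | $125/6$ |
| (B) | 7 | 73 | 0.355 | $z^3+18z^2+84z+21$ | 31.05 | $216/7$ |

Thus, writing $\varphi=f/g$, in every row we have
$$\varphi(x_*)>\varepsilon\rho,\qquad\varepsilon\rho+\varepsilon(x_*+s+3)>c_s.\tag{$*$}$$

First we check that Corollary 4 applies. The concave function $(b-x)(x+s+3)$ takes the values $(b+1)(s+2)$ at $x=-1$ and $2(b+s+1)$ at $x=b-2$. Both exceed $c_s$ when $d\ge d_s$. So Lemma 6 gives $b-2<x\le b$ and $v\le c_s$. In every row $c_s\le d-5-b\le p$. In the rows (A) we also have $2c_s\le(b-1)^2\le(x+1)^2$. Therefore $v\ge\varphi(x)$.

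*Claim:* For fixed $d$, on the interval $[b-2,b]$ the function $\varphi$ is increasing and $\psi(x)=\varphi(x)+(b-x)(x+s+3)$ is decreasing.

Granting the claim, suppose first $u\le\varepsilon$. Lemma 6(iii) and $(*)$ give
$$v\le\varepsilon\rho<\varphi(x_*)\le\varphi(x)\le v,$$
which is absurd. If instead $u>\varepsilon$, Lemma 6(ii) and $(*)$ give
$$c_s\ge v+u(x+s+3)\ge\psi(x)\ge\psi(x_*)>c_s,$$
which is again absurd.

It remains to prove the claim. In every row $4\le b\le\frac d2-4$, so on the interval we have $x\ge2$ and $g\ge3x$. Moreover $f>0$. This is clear in case (A). In case (B) the inequality $d\le s(x+8-s)$ gives $x^2+6x-d+15\ge x^2-x-1>0$.

In both cases $f/x\le f'\le3x(x+4)$. As $\varphi'=(f'g-2f)/g^2$, it follows that $0<\varphi'\le x+4$. Finally
$$\psi'=\varphi'+(b-x)-(x+s+3)\le3-s<0 .$$
∎

## The case $s\ge8$

**Lemma 9.** *Assume that $X$ satisfies (A) with $d\ge73$, or (B) with $d\ge91$. Then $x>\frac d8+1.9$.*

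**Proof.** Suppose $x\le x_0:=\frac d8+1.9$. Then $p\ge\frac78d-6.9>\frac d5+19$.

*Case (A).* Lemmas 5 and 2(i) give
$$14y\ge(2d-69)x+8d-106 .$$
As $y\le x^2$, this excludes $|x|\le1$, so $x>1$. Since $(2d-69)/7\ge d/8\ge x-2$, we get $2y\ge x^2-2x$, hence $2v\le(x+1)^2$. Since $x-(2d-69)/14<6$, we also get
$$v<6x_0-\frac{8d-106}{14}<\frac d5+19<p .$$

So Lemma 2(ii) and Corollary 4 apply. The first, together with Lemma 5, gives $14y\ge(2d-66)x+8d-105$. The second gives $y\le x^2(g-x)/g+1/g$, where $g>14$. Together they yield
$$2d-66+\frac{8d-106}{x}<\frac{14x(d+2x-8)}{d+4x-8}.$$
For fixed $d$ and $x>0$, the left side decreases with $x$ and the right side increases. So the inequality also holds at $x_0$. Writing $d=8x_0-15.2$, it becomes
$$16x_0-32.4-\frac{227.6}{x_0}<\frac{14x_0(10x_0-23.2)}{12x_0-23.2},\qquad x_0\ge11.025 .$$
At $x_0=11.025$ the left side is $>123.3$ and the right side is $<123.2$. From that point on their derivatives are $>16$ and $<12$ respectively. This is a contradiction.

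*Case (B).* Lemmas 5 and 3 give
$$8y>(d-51)x+8d-104 .$$
As before $x>1$. Moreover $v<8.275\,x_0-d+13<\frac d5+19<p$. By Corollary 4, $y\le x^2-f/g$, hence
$$d-51+\frac{8d-104}{x}<\frac{8\big(x(d+2x-8)+2d-30\big)}{d+4x+4}.$$
Again the left side decreases with $x$ and the right side increases. At $x_0$ we obtain
$$8x_0-2.2-\frac{225.6}{x_0}<\frac{8(10x_0^2-7.2x_0-60.4)}{12x_0-11.2},\qquad x_0\ge13.275 .$$
At $x_0=13.275$ the left side is $>87$ and the right side is $<86.8$. From that point on their derivatives are $>8$ and $<7$ respectively. This is a contradiction. ∎

**Proposition 10.** *Assume $s\ge8$.*

*(i) If $X$ satisfies (A), then $d\le72$.*

*(ii) If $X$ satisfies (B), then $d\le90$.*

**Proof.** Suppose not. Then $d\ge73$ and, by Lemma 9, $x>\frac d8+1.9>11$.

Assume $s=8$. Then $b=\frac d8+2$, so $0\le u<0.1$, and Lemma 6(iii) gives $v<\frac d{10}<0.8x$. As $p\ge\frac78d-7$, Corollary 4 applies. From $d<8x-15$ we get, in both cases, $f\ge x^3-2x^2$ and $g<6x$. Hence $x^3-2x^2<4.8x^2$, which contradicts $x>11$.

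Assume $s\ge9$. Since $d>64$, (d) shows that $C$ lies on no surface of degree $\le8$. Since $d>72$, (c) applies with $\sigma=9$:
$$x\le\frac d9+3-\frac{8r(9-r)}{9d}.$$
Comparing with $x>\frac d8+1.9$ we find
$$\frac d{72}+\frac{8r(9-r)}{9d}<1.1 .$$
This is false for $d\ge80$. For $73\le d\le79$ we have $r\ne0$, so the left side is at least $\frac{73}{72}+\frac{64}{720}>1.1$, and it is false again. ∎

## Conclusion

Lemma 7 and Propositions 8 and 10 cover all values of $s$, and give the following two statements.

**Theorem 11.** *Let $X\subset\mathbf P^5$ be a smooth complex threefold of degree $d$.*

*(i) If $d\ge73$, then $X$ is of general type.*

*(ii) If $d\ge91$, then $h^0(\omega_X)\ne0$.*

**Theorem 12.** *Let $X\subset\mathbf P^5$ be a smooth complex threefold of degree $d$ lying on a hypersurface of degree $4$, $5$, $6$ or $7$, with arbitrary singularities.*

*(i) If $X$ is not of general type, then $d\le26,\ 37,\ 52,\ 70$ respectively.*

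*(ii) If $p_g=0$, then $d\le23,\ 35,\ 51,\ 72$ respectively.*

In [EF], Corollary 21, the bound $d\le27$ is proved for threefolds with $p_g=0$ on a quartic $\Sigma$, under the further assumptions $h^1(\omega_X(-1))=0$ and $\dim\operatorname{Sing}\Sigma\le1$. Both can be dropped:

**Corollary 13.** *A smooth threefold in $\mathbf P^5$ with $p_g=0$, lying on a quartic hypersurface, has degree at most $23$.*

**Proof.** This is the first case of Theorem 12(ii). ∎
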